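\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,fullpage}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FM}{\mathsf{FM}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\bCyc}{\overline{\mathrm{Cyc}}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\title{String topology and the twisted diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Naef and Willwacher expressed the Goresky--Hingston coproduct of a simply connected closed manifold through a Poincar\'e duality model, and the string cobracket of any closed oriented manifold through a Chern--Simons partition function. We give a short common proof. After twisting by a flat connection, the Thom form of the diagonal differs from a kernel of finite rank by the differential of an explicit smooth kernel. Both theorems follow from one formula for the trace of that kernel. No algebraic model of a configuration space is needed.
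\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a closed connected oriented manifold of dimension $n\geq 2$, and let $LM$ be its free loop space. Three operations on the real homology of $LM$ will concern us. The BV operator rotates loops. The product of Chas and Sullivan \cite{CS} joins loops whose base points meet. The coproduct of Goresky and Hingston \cite{GH} cuts a loop at its self-intersections, and is defined relative to the constant loops. The last two induce the string bracket and cobracket on $S^1$-equivariant homology.

Let $A$ be a differential graded commutative algebra (dgca) modelling $M$, and let $H=H^\bullet(M)$, with its $\mathsf{Com}_\infty$-structure. Iterated integrals give maps
\begin{align}
HH(A)&\to H^\bullet(LM),\label{ii1}\\
\overline{HH}(A)&\to H^\bullet(LM,M),\label{ii2}\\
H\bCyc(\bar H)&\to \bar H^\bullet_{S^1}(LM).\label{ii3}
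\end{align}
Here $\overline{HH}$ is computed by the Hochschild chains $a_0[a_1|\cdots|a_r]$ with $r\geq1$, and $\bCyc(\bar H)$ consists of the nonempty cyclic words in reduced cohomology. For simply connected $M$ the three maps are isomorphisms \cite{Chen,Jones}.

\subsection{Statement of results}

We give new proofs of the four main theorems of Naef and Willwacher \cite[Theorems 1.2--1.5]{NW}, which describe the string operations on the left-hand sides.

A simply connected $M$ has a Poincar\'e duality model \cite{LS}. Let $A$ be any such model, with diagonal $\Delta=\sum\Delta'\otimes\Delta''$. For words $\alpha,\beta$ consider the operations
\begin{align}
a_0[\alpha]&\mapsto\sum_{\alpha=\alpha_1\alpha_2}\pm\, a_0\Delta'[\alpha_1]\otimes\Delta''[\alpha_2],\label{algprod}\\
a_0[\alpha]\otimes b_0[\beta]&\mapsto\sum\pm\, a_0b_0\Delta'\,[\alpha|\Delta''|\beta].\label{algcop}
\end{align}
The first theorem predates \cite{NW}; see for instance \cite{FT}.

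\begin{Thm}\label{thm1}
For simply connected $M$, the map \eqref{ii1} identifies Connes' operator and \eqref{algprod} with the duals of the BV operator and the string product.
\end{Thm}

\begin{Thm}\label{thm2}
For simply connected $M$, the map \eqref{ii2} identifies \eqref{algcop} with the dual of the string coproduct.
\end{Thm}

For general $M$ the Poincar\'e duality model is replaced by the partition function $Z$ of \cite{CW}, a series of graphs weighted by configuration space integrals.

\begin{Thm}\label{thm3}
Let $M$ be closed, connected and oriented. Twisting by $Z$ defines a homotopy involutive Lie bialgebra structure on $\bCyc(\bar H)$, for which \eqref{ii3} preserves both bracket and cobracket.
\end{Thm}

\begin{Thm}\label{thm4}
Suppose $M$ carries a nowhere vanishing vector field, so that the coproduct lifts to $H_\bullet(LM)$. If $M$ is simply connected, \eqref{ii1} identifies \eqref{algcop}, now on all chains, with the dual of this lift. In general, Theorem \ref{thm3} holds also for the cobracket defined by the lift.
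\end{Thm}

The proof goes as follows. Iterated integrals are the coefficients of the holonomy of a flat connection. In these terms the product and coproduct are pairings with one smooth kernel $T$ on $M\times M$, the Thom form of the diagonal times the holonomy along short geodesics. The algebraic operations use a kernel of finite rank instead. We write down a smooth primitive $G$ of the difference, which settles the product and the bracket. The coproduct involves an integral over an interval, so it also sees the restriction of $G$ to the diagonal. Proposition \ref{prop:trace} computes this term. It is the derivative of the one-loop part of $Z$, and it vanishes if $M$ is simply connected.

In \cite{NW}, Theorem \ref{thm2} rests on the validity of the Lambrechts--Stanley model of configuration space \cite{CW,Idrissi}; see also the account in \cite{NRW}. Theorem \ref{thm3} rests there on graph models and an explicit contracting homotopy for them. Cieliebak and Volkov \cite{CV2} prove a version of Theorem \ref{thm3} with ribbon graph integrals, for which they develop Stokes' theorem on semi-analytic compactifications. We use none of these results. From \cite{CW} we take only the two properties of $Z$ that are needed to define the structure in Theorem \ref{thm3}. They are stated in section \ref{sec:Z}. Our $Z$ is built from a smooth propagator, whereas \cite{CW} uses a semi-algebraic one.

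Several ingredients are borrowed. The twisted propagator and the one-loop determinant are standard in perturbative Chern--Simons theory \cite{AS,CM}, and the vanishing arguments in Lemma \ref{lem:stokes} are Kontsevich's \cite{K}. Computing the bracket by holonomy goes back to Goldman \cite{Goldman}, and in higher dimensions to \cite{CFP,AZ}. For surfaces, the cobracket is treated by holonomy in \cite{AN} and as a divergence in \cite{AKKN,ANPS}. That the coproduct is governed by a diagonal class with a trivialization along the diagonal is explained in \cite{NW,NRW,NS}. Our contribution is the trace formula for $G$ and the deduction of the four theorems from it.

\section{Notation and recollections}

\subsection{Signs and kernels}
Put $\Omega=\Omega(M)$. We follow the Koszul rule, counting $\int_M$ as a symbol of degree $-n$, and $\pm$ denotes the resulting sign. As in \cite{NW}, we do not track the overall sign of each string operation, which depends on orientation conventions.

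A form $k(x,y)$ on $M\times M$ is identified with the smoothing operator $u\mapsto\int_yk(x,y)u(y)$. Then $dk$ corresponds to $[d,k]$, and the supertrace is $\Str k=\int_Mm(k)$, where $m(k)=k(x,x)$. The same language applies to a Poincar\'e duality algebra. There $m$ is the multiplication and $\Delta$ is the kernel of the identity.

\subsection{Flat connections and holonomy}
Let $U$ be a completed tensor algebra with a differential $\partial$ preserving the augmentation ideal. Put $U^e=U\otimes U^{\mathrm{op}}$, with augmentation ideal $\fm$. Let $|U|=U/[U,U]$ be the space of cyclic words. Supertraces of operators with coefficients in $U^e$ lie in $|U^e|=|U|\otimes|U|$. Tensor products are completed, $d$ denotes the total differential including $\partial$, and $\equiv$ means equality up to a $\partial$-boundary.

A \emph{flat connection} on a dgca $B$ is an element $\omega\in B\otimes U$ of degree one, without constant term, such that $d\omega+\omega^2=0$. For $Y\in B\otimes U$ put $\ad_Y=Y\otimes1-1\otimes Y\in B\otimes U^e$. It acts on bimodules as the commutator with $Y$. We write
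\[
\theta=\ad_\omega,\qquad D=d+\theta .
\]
Since $B$ is commutative, $\theta$ is again flat. Let $\cK(B)=B\otimes B\otimes U^e$ be the complex of kernels, with differential $[D,k]=dk+\theta(x)k-(-1)^{|k|}k\,\theta(y)$. For $B=\Omega$ we allow all forms on $M\times M$. Then $m$ is a chain map from $\cK(B)$ to $B\otimes U^e$ with differential $[D,-]$.

For $B=\Omega$, a smooth family of paths $\gamma$ has a holonomy $\Hol=\sum_r\int_{t_1\leq\dots\leq t_r}\omega(\gamma(t_1))\cdots\omega(\gamma(t_r))$, which is a form on the parameter space \cite{Chen}. It is multiplicative, invariant under reparametrization, equal to $1$ on constant paths, and satisfies
\begin{equation}\label{hol}
d\Hol+\omega(\gamma(0))\Hol-\Hol\omega(\gamma(1))=0 .
\end{equation}
When $\omega$ varies by $u$, the holonomy varies by $\int_0^1\Hol_{0t}u(\gamma(t))\Hol_{t1}$, where subscripts indicate subpaths.

\subsection{Compactified configuration spaces and the propagator}
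The compactification $\FM_M(r)$ of the space of $r$ distinct points is a manifold with corners \cite{AS}. Its faces correspond to sets $S$ of at least two colliding points. A face is a bundle whose fibre consists of the configurations of $S$ in a tangent space, modulo translation and scaling. In particular $\partial\FM_M(2)$ is the unit tangent bundle.

A form $k$ on $\FM_M(2)$ that restricts to a global angular form acts, with degree $-1$, on smooth forms and on currents. With the angular form suitably oriented, Stokes' formula gives
\begin{equation}\label{param}
[d,k]=1+dk .
\end{equation}
Represent $H$ by a space of closed forms containing $1$. Let $\pi$ be the projection onto it that is orthogonal for $\int_Muv$. A \emph{propagator} is a self-adjoint operator $h$ of the above type with
\begin{equation}\label{prop}
[d,h]=1-\pi,\qquad h\pi=\pi h=0 .
\end{equation}
The usual construction \cite{CM,CW} is as follows. Extend an angular form to a punctured tube around the diagonal, and multiply by a cutoff $\psi$ equal to $1$ near the diagonal. Minus the differential of the result is a Thom form \cite[\S12]{BT}, hence cohomologous to $\pi$. Add a smooth form to achieve $[d,h]=1-\pi$, symmetrize, and replace $h$ by $(1-\pi)h(1-\pi)$.

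Fix $h$, let $\nu$ be its boundary value, and use the Thom form $\tau=-d(\psi\nu)$.

\section{String topology operations}

We use the definitions of \cite{HW}. Write $[xy]$ for the short geodesic between nearby points. For the product, take loops $\gamma_1,\gamma_2$ based at $x,y$, cap with $\tau(x,y)$, and form the loop $\gamma_1[xy]\gamma_2[yx]$. For the coproduct, take a loop $\gamma$ and $t\in[0,1]$, and put
\[
x=\gamma(0),\qquad y=\gamma(t),\qquad \mathrm{cut}(\gamma,t)=\bigl(\gamma_{0t}[yx],\,[xy]\gamma_{t1}\bigr).
\]
On closed forms $\varphi_1,\varphi_2$ that vanish on constant loops, the dual operation is
\begin{equation}\label{GH}
\int_0^1\tau(x,y)\,\mathrm{cut}^*(\varphi_1\times\varphi_2).
\end{equation}
Inserting geodesics inverts the excision maps in the zigzags of \cite[\S3]{NW}, so these are the operations considered there; see \cite[\S\S2, 4]{NRW}. For the bracket and cobracket one marks a point on each unparametrized loop in all possible ways, applies the product or coproduct, and forgets the marks.

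By Thom's theorem, real homology is spanned by smooth families over closed oriented manifolds, so identities may be tested on such families. The map $H^\bullet(LM,M)\to H^\bullet(LM)$ is injective, because $M$ is a retract of $LM$.

\section{The twisted diagonal}

In this section $\omega$ is any flat connection on $\Omega$. We compare two homotopies from the identity of $(\Omega\otimes U^e,D)$ to a smoothing operator.

\subsection{Two homotopies}
The first is the perturbed propagator. Put
\[
h_\theta=(1+h\theta)^{-1}h,\qquad K_\theta=(1+h\theta)^{-1}\pi(1+\theta h)^{-1}.
\]
We have $(1+h\theta)^{-1}=1-h_\theta\theta$ and $(1+\theta h)^{-1}=1-\theta h_\theta$. The Leibniz rule and $d\theta=-\theta^2$ therefore give
\[
[d,h_\theta]=(1-h_\theta\theta)(1-\pi)(1-\theta h_\theta)-h_\theta\theta^2h_\theta=1-[\theta,h_\theta]-K_\theta .
\]

The second is local. Let $g(x,y)=\Hol_{[xy]}\otimes\Hol_{[yx]}$, a $U^e$-valued form on the tube. It equals $1$ on the diagonal, and $[D,g]=0$ by \eqref{hol}. Let $\ell$ and $T$ be the operators with kernels $\psi\nu g$ and $\tau g$. Using \eqref{param} for $\ell$, we obtain
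\begin{equation}\label{two}
[D,h_\theta]=1-K_\theta,\qquad [D,\ell]=1-T .
\end{equation}
Both $K_\theta$ and $T$ are smoothing. Hence so is
\begin{equation}\label{G}
G=h_\theta T-K_\theta\ell,\qquad\text{and}\qquad [D,G]=T-K_\theta .
\end{equation}

\subsection{The trace of the primitive}
Consider formal products $\Pi=\phi_1k_1\cdots\phi_rk_r$, where $\phi_i\in\Omega\otimes U^e$ and each $k_i$ is $h$, $\ell$ or a smoothing operator. Define
\[
\Str\Pi=\int_{\FM_M(r)}\phi_1(x_1)k_1(x_1,x_2)\cdots\phi_r(x_r)k_r(x_r,x_1)\ \in|U^e| ,
\]
except that the \emph{tadpoles} $\phi h$ and $\phi\ell$ are given the value $0$. This is invariant under graded rotation, which also defines it for products ending in a form. If some $k_i$ is smoothing, it is the ordinary supertrace by Fubini's theorem.

\begin{Lem}\label{lem:stokes}
If $r\geq2$ and every $k_i$ is $h$ or $\ell$, then $\partial\Str\Pi=\Str[d,\Pi]$, where $[d,\Pi]$ is expanded by the Leibniz rule and \eqref{param}.
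\end{Lem}

\begin{proof}
Apply Stokes' formula on $\FM_M(r)$. The differential of the integrand gives all terms except those in which some $k_i$ is replaced by $1$. Consider the face on which a set $S$ collides. A kernel joining two points of $S$ restricts to $\nu$, evaluated on the direction between them. All other factors are constant along the fibre.

Suppose $S$ contains all $r$ points. The involution $x_2\mapsto x_1+x_3-x_2$, with $x_3=x_1$ if $r=2$, is defined almost everywhere on the fibre. It multiplies the orientation by $(-1)^n$ and exchanges two factors $\nu$ of degree $n-1$. So this face contributes zero. For $r=2$ it is the only face, and the missing terms are tadpoles, so we are done.

Suppose $S$ is proper and $|S|\geq3$. Some point of $S$ is joined to at most one other point of $S$. It can be moved along a ray without changing any direction that occurs, so the integrand vanishes on the face. The same is true if $S$ is a non-adjacent pair, since then no direction occurs.

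There remain the adjacent pairs $S=\{i,i+1\}$ for $r\geq3$. Integrating $\nu$ over the sphere replaces $k_i$ by $1$, exactly as in \eqref{param}.
\end{proof}

\begin{Prop}\label{prop:trace}
If $\phi\in\Omega\otimes U^e$ and $[D,\phi]=0$, then $\Str(\phi G)\equiv\Str(\phi h_\theta)$.
\end{Prop}

\begin{proof}
The identities \eqref{two} hold between sums of formal products, and they give
\[
G=h_\theta-\ell+[D,h_\theta\ell].
\]
Multiply by $\phi$ and apply $\Str$. The term $\phi\ell$ is a tadpole. The last term gives $\pm\Str[D,\phi h_\theta\ell]$. Here the commutator with $\theta$ has trace zero, and the commutator with $d$ gives a boundary by Lemma \ref{lem:stokes}.
\end{proof}

\section{Simply connected case, and proofs of Theorems \ref{thm1} and \ref{thm2}}\label{sec:sc}

Let $M$ be simply connected, with minimal Sullivan model $R$. To say that $A$ is a model means that we are given quasi-isomorphisms $A\leftarrow R\to\Omega$ matching the orientation classes. The maps \eqref{ii1} and \eqref{ii2} are defined through the Hochschild complex of $R$. Below, $B$ is one of $R,A,\Omega$, and elements of $R$ are mapped to $B$ without comment. We represent $H$ by cocycles in $R$, and use their images to define $\pi$ on $A$ and on $\Omega$.

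Let $U$ be the dual of the bar construction of $R$, and let $\omega\in R\otimes U$ be the canonical flat connection. Then $\Hol$, evaluated on a word, is the iterated integral of that word. Since $R^1=0$ and $dR^2=0$, the ideal $\fm$ lies in negative degrees and $\partial$ vanishes in degrees $-1$ and $-2$. Put $V=\fm^{-1}$, the part of degree $-1$. It is also the degree $-1$ part of $|U^e|$, and neither $\fm^2$ nor $\partial$-boundaries contribute to it.

\subsection{The operation defined by a kernel}
Let $k=\sum k'\otimes k''\otimes(p\otimes q)\in\cK(B)$ and $F=\sum f\otimes(p\otimes q)\in B\otimes U^e$. For Hochschild chains $a=a_0[\alpha]$ and $b=b_0[\beta]$ of $R$, define chains of $B$ by
\begin{align*}
\mu_k(a,b)&=\sum\pm\, q(\alpha_2)\,p(\beta_1)\;a_0b_0k'\,[\alpha_1|k''|\beta_2],\\
\epsilon_F(a,b)&=\sum\pm\, q(\alpha_2)\,p(\beta)\;a_0b_0f[\alpha_1]\;-\;\sum\pm\, q(\alpha)\,p(\beta_1)\;a_0b_0f[\beta_2].
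\end{align*}
The sums run over splittings $\alpha=\alpha_1\alpha_2$ and $\beta=\beta_1\beta_2$. For $B=\Omega$ we read these as iterated integrals. That is, $\mu_k(a,b)$ is obtained by evaluating
\[
\sum (a_0b_0k')(\gamma(0))\;k''(\gamma(t))\;(\Hol_{0t}q)\otimes(p\Hol_{t1})
\]
on $\alpha\otimes\beta$ and integrating over $t$, which makes sense for any smooth kernel. By inspection, $\mu_T$ is \eqref{GH} and $\mu_\Delta$ is \eqref{algcop}.

By \eqref{hol} the integrand is a chain map in $a$, $b$ and $k$. Its values at $t=1$ and $t=0$ are the two sums in $\epsilon_{m(k)}$. Stokes' formula therefore gives
\begin{equation}\label{mu}
[d,\mu_k]=\mu_{[D,k]}+\epsilon_{m(k)},\qquad [d,\epsilon_F]=-\epsilon_{[D,F]} .
\end{equation}
For $B=R,A$ the same formulas are read off from the Hochschild differential. The terms in which $k''$ is multiplied into the zeroth slot form $\epsilon_{m(k)}$, and the others match one by one.

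If $\alpha$ and $\beta$ are nonempty, then $\epsilon_F(a,b)=0$ for $F\in B\otimes1$. So only the component $\bar m(k)\in B\otimes\fm$ of $m(k)$ matters. Define a \emph{relative kernel} over $B$ to be a pair $(k,F)\in\cK(B)^n\times(B\otimes\fm)^{n-1}$ with
\[
[D,k]=0,\qquad [D,F]=\bar m(k).
\]
Two relative kernels are \emph{equivalent} if their difference has the form $\bigl([D,\Gamma],\,\bar m(\Gamma)+[D,F']\bigr)$. By \eqref{mu}, $\mu_k+\epsilon_F$ is a chain map on reduced chains, and equivalent pairs give homotopic maps. Both $(T,0)$ and $(\Delta,0)$ are relative kernels. The theorems will follow from the next statement.

\begin{Prop}\label{prop:compare}
There is a relative kernel over $R$ whose images over $\Omega$ and over $A$ are equivalent to $(T,0)$ and $(\Delta,0)$ respectively.
\end{Prop}

\subsection{Two lemmas}

\begin{Lem}\label{lem:coh}
We have $H^n(B\otimes\fm)=0$, and integration identifies $H^{n-1}(B\otimes\fm)$ with $V$. For $B=R$ one may integrate in either $A$ or $\Omega$.
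\end{Lem}

\begin{proof}
For $B=A,\Omega$ the complex vanishes in degree $n$. In degree $n-1$ it is $B^n\otimes V$, with boundaries $dB^{n-1}\otimes V$. The maps from $R\otimes\fm$ to these complexes are quasi-isomorphisms, as one sees by filtering by powers of $\fm$.
\end{proof}

To treat $A$ together with $\Omega$, choose $h$ on $A$ satisfying \eqref{prop}, and put $\ell=0$ and $T=\Delta=1$. Then $G=h_\theta$ satisfies \eqref{G}.

\begin{Lem}\label{lem:idem}
Let $B=A$ or $\Omega$. Let $K\in\cK(B)$ be a closed idempotent, congruent to $\pi$ modulo $\fm$. Then $T-K=[D,G']$ for some $G'\in\cK(B)$ with $\Str G'=0$.
\end{Lem}

\begin{proof}
First, $\Str G=0$. Indeed this trace lies in $V$, so Proposition \ref{prop:trace} gives
\[
\Str G=\Str h_\theta=\pm\Str(\theta_1h^2),
\]
where $\theta_1$ is the component of $\theta$ in $B^2\otimes V$. The element $\theta_1$ is closed. Apply Lemma \ref{lem:stokes}, which is trivial for $A$, to $\theta_1h^3$. We have
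\[
[d,h^3]=h^2-\pi h^2+h\pi h-h^2\pi .
\]
The terms containing $\pi$ are zero operators by \eqref{prop}. Hence $\Str(\theta_1h^2)=0$.

Now put $K^\perp=1-K$ and $u=1-K^\perp K_\theta K^\perp$. Modulo $\fm$ we have $K^\perp\pi=\pi K^\perp=0$, so the definition of $K_\theta$ shows that $u=1$ modulo $\fm^2$. The operator $h'=u^{-1}K^\perp h_\theta K^\perp$ satisfies $[D,h']=K^\perp$, and $h'-h_\theta$ is smoothing. Thus $G'=G+h'-h_\theta$ is a primitive of $T-K$. Modulo $\fm^2$,
\[
\Str(h'-h_\theta)=-\Str(Kh_\theta K)=-\Str\bigl((K-\pi)h_\theta(K-\pi)\bigr)=0,
\]
because $\pi h_\theta=h_\theta\pi=0$. As this trace lies in $V$, it is zero.
\end{proof}

\subsection{Comparison with the Poincar\'e duality model}

\begin{proof}[Proof of Proposition \ref{prop:compare}]
Regard $R\otimes U^e$ as a right module twisted by left multiplication by $\theta$, and $U^e\otimes R$ as a left module twisted by right multiplication by $-\theta$. Their tensor product over $U^e$ is $\cK(R)$. Choose a contraction of $R$ onto $H$. The perturbation lemma gives dg modules $E,E'$, both free on $H$, and module chain maps
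\[
I\colon E\to R\otimes U^e,\qquad I'\colon E'\to U^e\otimes R
\]
that reduce to the inclusion of $H$ modulo $\fm$.

A linear functional $\kappa$ on $R$ defines a pairing $P_\kappa(v',v)=\kappa(I'v'\cdot Iv)$, which we view as a map $E\to E'^\vee$. An element $\zeta\in E\otimes_{U^e}E'$ is a map $E'^\vee\to E$, and defines a kernel $\hat\zeta=(I\otimes I')\zeta\in\cK(R)$. These are related by
\begin{equation}\label{pair}
\kappa(m(\hat\zeta))=\Str(P_\kappa\zeta)\quad\text{in }|U^e| .
\end{equation}

For $B=A,\Omega$ let $\int_B$ be the integral pulled back to $R$, and let $P_B$ be its pairing. The two twists cancel in the product $I'v'\cdot Iv$, so $P_B$ is a chain map. Modulo $\fm$ it is the Poincar\'e pairing, so it has an inverse $\zeta_B$. Put $K_B=\hat\zeta_B$. By Lemma \ref{lem:coh} we can complete $K_B$ to a relative kernel $(K_B,F_B)$ over $R$ with $\int_BF_B=0$.

The image of $K_B$ in $\cK(B)$ is a closed idempotent, since $\zeta_BP_B\zeta_B=\zeta_B$, and it is congruent to $\pi$. Take $G'$ from Lemma \ref{lem:idem}. Over $B$, the pair $(K_B,F_B)$ is equivalent to $(T,F_B+\bar m(G'))$. The second entry is closed with integral zero, hence exact. So the image of $(K_B,F_B)$ is equivalent to $(T,0)$.

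It remains to show that $(K_A,F_A)$ and $(K_\Omega,F_\Omega)$ are equivalent over $R$. The two integrals agree on cohomology, so $\int_\Omega-\int_A=\lambda d$ for some $\lambda\colon R^{n+1}\to\R$. Therefore
\[
\zeta_A-\zeta_\Omega=\zeta_A(P_\Omega-P_A)\zeta_\Omega=[d,\zeta_AP_\lambda\zeta_\Omega].
\]
Let $\Gamma$ be the kernel of $\zeta_AP_\lambda\zeta_\Omega$, so that $K_A-K_\Omega=[D,\Gamma]$. By \eqref{pair},
\[
\int_\Omega m(\Gamma)=\Str(P_\Omega\zeta_AP_\lambda\zeta_\Omega)=\Str(P_\lambda\zeta_A)=\lambda(m(K_A))=\lambda(dF_A)=\int_\Omega F_A .
\]
The closed element $F_A-F_\Omega-\bar m(\Gamma)$ thus has integral zero, and is exact by Lemma \ref{lem:coh}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $(k,F)$ be as in Proposition \ref{prop:compare}, and let $a,b$ be reduced Hochschild cycles of $R$. The cycle $(\mu_k+\epsilon_F)(a,b)$ maps to the class of \eqref{GH} in $H^\bullet(LM)$, and to the class of \eqref{algcop} in $HH(A)$. The relative groups inject into these, so the theorem follows.
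\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
For $k\in\cK(B)$ consider
\[
a_0[\alpha]\mapsto\sum_{\alpha=\alpha_1\alpha_2\alpha_3\alpha_4}\pm\, p(\alpha_2)\,q(\alpha_4)\;a_0k'[\alpha_1]\otimes k''[\alpha_3].
\]
This evaluates $\Hol_{\gamma_1}p\Hol_{\gamma_2}q$ on $\alpha$. No interval is involved, so it is a chain map in $k$ and in $a_0[\alpha]$. For $k=T$ it is dual to the string product, and for $k=\Delta$ it is \eqref{algprod}. By Proposition \ref{prop:compare}, these two kernels come from the same class in $\cK(R)$. That Connes' operator corresponds to rotation is classical \cite{Jones}.
\end{proof}

\section{Homotopy Lie bialgebra structure on cyclic words}

We now drop simple connectivity and recall the structure in Theorem \ref{thm3}. We work on the dual side, and at first we allow the unit as a letter.

\subsection{The Lie bialgebra of cyclic words}
Let $(e_i)$ be a basis of $H$ with $e_0=1$. Let $U$ be the completed tensor algebra on dual letters $\xi^i$ of degree $1-|e_i|$, and put $\xi=\sum e_i\xi^i$. Define $\omega$ and $\partial$ recursively by
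\begin{equation}\label{omega}
\omega=\xi-h(\omega^2),\qquad\partial\xi=-\pi(\omega^2).
\end{equation}
The curvature $C=d\omega+\omega^2$ satisfies $C=h[C,\omega]$, so it vanishes. Thus $\omega$ is Chen's formal connection, written as a sum over trees. Equivalently, $\partial$ is the transferred $\mathsf{Com}_\infty$-structure on $H$, and $\omega$ is its quasi-isomorphism to $\Omega$.

Write $\langle u,v\rangle\in|U|$ for the cyclic image of $\int_Muv$. For $w\in|U|$ define $X_w\in H\otimes U$ by requiring that $w$ vary by $\langle X_w,v\rangle$ when $\xi$ varies by $v$. We also regard $X_w$ as the derivation of $U$ sending $\xi$ to $X_w$. The variation of $X_w$ itself is $X_w'v$, where $X_w'$ is an operator on $H$ with coefficients in $U^e$. The standard bracket and cobracket, which pair off two letters in all possible ways, are
\[
[w,w']=\langle X_w,X_{w'}\rangle,\qquad\delta w=\Str X_w' .
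\]
They descend to $|U|/\R$, the quotient by the empty word.

\subsection{Twisting by the partition function}\label{sec:Z}
Take a connected graph with legs labelled by $H$. Its weight in $Z$ is the integral, over the configurations of its vertices, of the forms on its legs and one propagator for each edge. Tadpoles have weight zero, and for $n=2$ one takes $\nu$ round on the fibres. We quote two facts from \cite{CW}.
\begin{enumerate}
\item[(a)] $Z$ is a Maurer--Cartan element of the graph complex $\mathsf{GC}_H$. That is, the signed sum of its values over all ways of contracting an edge, or of cutting an edge into two legs labelled by the diagonal class, is zero.
\item[(b)] $Z$ is gauge equivalent to an element $Z'$ in which, apart from the one-vertex term giving the pairing, every vertex is at least trivalent, not counting legs labelled $1$ \cite[Corollary 50]{CW}.
\end{enumerate}
The first is Stokes' formula on the compact manifolds $\FM_M(r)$, and the second is graph combinatorics together with $h\pi=0$. Both apply unchanged to a smooth propagator; compare \cite{CM,CV1}.

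Keep the trivalent graphs and sum over their ribbon structures. Read the legs along each boundary component as a cyclic word, discard terms with an empty word, and record the genus by a power of $\hbar$. Edge contractions now cancel in pairs, because a four-valent ribbon vertex has two resolutions with the same boundary words. Joining two legs becomes the bracket or the cobracket. So this procedure is a map of dg Lie algebras, and it takes $Z$ to a solution $z$ of the master equation for the operator $\delta+\hbar[\,,]$ on $\mathrm{Sym}\bigl((|U|/\R)[n-3]\bigr)[[\hbar]]$. Conjugating this operator by $e^{z/\hbar}$ gives the twisted homotopy involutive Lie bialgebra \cite{CFL}, \cite[\S7]{NW}.

Its differential is $\partial$, given by the tree part $z_0$, and its bracket is unchanged. Its cobracket is
\begin{equation}\label{twisted}
\delta_Zw=\delta w+X_w(z_1),\qquad z_1=\sum_{r\geq2}\frac{(-1)^r}{r}\Str(h\theta)^r .
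\end{equation}
Indeed, $z_1$ is the sum over trivalent ribbon graphs of genus zero with two boundary components. Such a graph is an $r$-gon with trees attached on either side. Integrating out the trees leaves $\theta$ at each vertex, and $1/r$ accounts for rotations. We order the two output words, both in $\delta$ and in $z_1$. As a check on the sign, Lemma \ref{lem:stokes} gives $\partial z_1=\Str(\pi\theta(1+h\theta)^{-1})=-\delta z_0$ modulo empty words, which is the master equation in this order.

Now apply the construction to $Z'$. Then $\xi^0$ occurs only in the cubic term that makes $1$ a unit. On words without $\xi^0$, that term can introduce $\xi^0$ only through the inner derivation $[\xi^0,-]$, which is zero on cyclic words. So the nonempty words without $\xi^0$ form a subalgebra $\cN$. Its continuous dual is $\bCyc(\bar H)$, with the structure asserted in Theorem \ref{thm3}.

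\section{Proof of Theorem \ref{thm3}}

An equivariant cycle $c$ is given by a principal circle bundle $\tilde\Sigma\to\Sigma$ over a closed oriented manifold, together with a map $f\colon\tilde\Sigma\to M$. Each point of $\tilde\Sigma$ determines a parametrized loop. The image $|\Hol|$ of its holonomy in cyclic words is a closed form that descends to $\Sigma$. Put
\[
w_c=\int_\Sigma|\Hol|,\qquad J=f_*\Hol .
\]
The assignment $c\mapsto w_c$ is the transpose of the iterated integral map on cyclic words. The $U$-valued current $J$ satisfies $DJ=0$ by \eqref{hol}. To fix parities, we multiply $c$ by a formal symbol so that $J$ has degree one.

When $\xi$ varies by $v$, the connection \eqref{omega} varies by $u=(1+h\theta)^{-1}v$, and $w_c$ varies by $\langle J,u\rangle$. Taking adjoints, we find for $X=X_{w_c}$ that
\begin{equation}\label{X}
X=\pi(1+\theta h)^{-1}J,\qquad X(\omega)=K_\theta J .
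\end{equation}

\subsection{String bracket}
The loop $\gamma_1[xy]\gamma_2[yx]$ has holonomy $\Hol_{\gamma_1}\Hol_{[xy]}\Hol_{\gamma_2}\Hol_{[yx]}$. Hence, by \eqref{G} and \eqref{X},
\[
w_{[c_1,c_2]}=\langle J_1,TJ_2\rangle\equiv\langle J_1,K_\theta J_2\rangle=\langle X_1,X_2\rangle=[w_{c_1},w_{c_2}].
\]

\subsection{String cobracket}\label{sec:cobracket}
The variation of $J$ is given by the operator
\[
Wu=f_*\int_0^1\Hol_{0t}u(\gamma(t))\Hol_{t1},
\]
which has coefficients in $U^e$ and takes forms to currents. Its composite with a smoothing operator has a trace, and
\[
\Str(WT)=\int_{\tilde\Sigma\times[0,1]}\tau(y,x)\,\bigl|\Hol_{0t}\Hol_{[yx]}\bigr|\otimes\bigl|\Hol_{[xy]}\Hol_{t1}\bigr| .
\]
Modulo empty words, this is by \eqref{GH} the image of the string cobracket of $c$. We must compare it with $\delta_Zw_c$.

Put $L=h_\theta J$ and $N=W+\ad_L$. Varying \eqref{X} gives $X'v=\pi(1+\theta h)^{-1}(Wu-[u,L])$, where $u=(1+h\theta)^{-1}v$ and $Wu-[u,L]=Nu$. Therefore
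\[
\delta w_c=\Str X'=\Str(NK_\theta).
\]
Varying the identity $DJ=0$ gives $[D,W]=-\ad_J$. This is Stokes' formula on $[0,1]$, with end terms $uJ$ and $Ju$. Also $DL=J-K_\theta J$ by \eqref{two}. Together with \eqref{X}, these give
\[
[D,N]=-\ad_{K_\theta J}=-X(\theta),
\]
which is a smooth closed form. Now use \eqref{G}, integrate by parts, and apply Proposition \ref{prop:trace}:
\[
\Str(NT)-\Str(NK_\theta)=\Str(N[D,G])\equiv\Str(X(\theta)\,G)\equiv\Str(X(\theta)\,h_\theta)=X(z_1).
\]
The last equality is the derivative of the series \eqref{twisted}. Finally, $m(T)=m(\tau)\otimes1$, so every term of $\Str(\ad_LT)$ contains an empty word. Hence $\Str(WT)\equiv\delta_Zw_c$ modulo empty words.

We have shown that $c\mapsto w_c$ is a map of Lie bialgebras to the homology of $|U|/\R$, twisted by $Z$.

\subsection{Removing the unit}
It remains to pass from $Z$ to $Z'$. An infinitesimal gauge transformation with tree part $s_0$ and one-loop part $s_1$ changes $z_0$ by $[z_0,s_0]$, and $z_1$ by $\delta s_0+[z_1,s_0]+[z_0,s_1]$. The last term is a boundary, and $\delta$ is a cocycle for the bracket. So the flow $\Phi$ of $X_{s_0}$, an automorphism of $U$ tangent to the identity, induces an isomorphism between the two Lie bialgebras on homology. The flat connection belonging to $Z'$ is $\Phi(\omega)$, and the transpose of \eqref{ii3} is the $\cN$-component of $c\mapsto\Phi(w_c)$.

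For $Z'$, the complex $|U|/\R$ is the direct sum of $\cN$ and the words containing $\xi^0$. The second summand has the homology of the words in $\xi^0$ alone. This is the usual normalization of the cyclic complex \cite[\S2.2]{Loday}, applied after filtering by the number of other letters. Setting those letters to zero turns $\Phi(\omega)$ into the $0$-form $\xi^0$, whose holonomy is $1$. So the class of $\Phi(w_c)$ lies in the Lie sub-bialgebra $H(\cN)$. Dualizing proves Theorem \ref{thm3}. \qed

\section{The $1$-framed case, and proof of Theorem \ref{thm4}}

A nowhere vanishing vector field determines the class of a closed angular form. By the Gysin sequence we may take this form to be $\nu+\eta$, with $\eta$ pulled back from $M$. The Thom form $\tau'=\tau-d(\psi\eta)$ vanishes near the diagonal. The lifted coproduct of \cite[\S3.4]{NW} is \eqref{GH} with $\tau'$ in place of $\tau$, now applied to arbitrary closed forms. Its kernel is $T'=T-[D,Q]$, where $Q=\psi\eta g$.

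Let $M$ be simply connected. Repeat section \ref{sec:sc} with $B\otimes U^e$ and $m$ in place of $B\otimes\fm$ and $\bar m$, so that relative kernels act on all chains. Both $(T',0)$ and $(\Delta,0)$ qualify, since $m(T')=0$, and $m(\Delta)=0$ because $\chi(M)=0$. The $\fm$-components are as before, since $\bar m(Q)=0$. In the new summand $B\otimes1$, the class of $m(K_B)$ is the Euler class, so a primitive exists. It is unique up to a boundary because $H^{n-1}(M)=0$. Hence Proposition \ref{prop:compare} holds in this form, which proves the first claim.

For general $M$, run section \ref{sec:cobracket} with $T'$ and $G-Q$. Now $\Str(\ad_LT')=0$, and we obtain
\[
\Str(WT')\equiv\delta w_c+X\bigl(z_1-\Str(\theta Q)\bigr)
\]
without discarding anything. The new term is a tadpole with weight $\eta$. It contains an empty word, so on reduced words the formula is again \eqref{twisted}. \qed

\section{Discussion}

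The correction $z_1$ is the regularized value of $-\Str\log(1+h\theta)$, a formal torsion of the twisted de Rham complex. This is in line with the role of Whitehead torsion found in \cite{NS}. For simply connected $M$, degrees leave room only for the term $\Str(\theta_1h^2)$, which Lemma \ref{lem:idem} shows to vanish. We have not revisited the application to diffeomorphism groups in \cite[\S10]{NW}.

\end{document}
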